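\documentclass[oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bH}{\mathbb H}
\newcommand{\fD}{\mathfrak D}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[The inverse Horn problem for invariant subspaces]{The Inverse Horn Problem for Invariant Subspaces\\ of Operators of Class $C_0$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given any operator of class $C_0$, we determine all pairs of Jordan operators which occur as the models of its restriction to an invariant subspace and of its compression to the orthogonal complement. The Horn divisibility relations of Bercovici and Li become necessary and sufficient once an explicit family of reverse relations is added. There is no restriction on the multiplicity, on the minimal function, or on the dimension of the space. This solves the inverse problem left open by those authors. We also show that their splitting theorem for saturated relations can fail when the Littlewood-Richardson coefficient is $2$, and that it holds for every coefficient $c\ge1$ after passing to the sum of $c$ copies of the operator.
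\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be an operator of class $C_0$ on a complex Hilbert space $\cH$. An invariant subspace $\cH'$ determines two more operators of this class, the restriction $T'=T|\cH'$ and the compression $T''$ of $T$ to $\cH''=\cH\ominus\cH'$. Write the Jordan models of $T,T',T''$ as
\begin{equation}\label{models}
\bigoplus_{1\le n<\aleph}S(\theta_n),\qquad\bigoplus_{1\le n<\aleph}S(\theta'_n),\qquad\bigoplus_{1\le n<\aleph}S(\theta''_n),
\end{equation}
where $n$ runs over the ordinals below a sufficiently large cardinal $\aleph$. The relations between these models are indexed by triples of sets. For a set $I=\{i_1<\dots<i_r\}$ of positive integers, let $\pi(I)$ be the partition $(i_r-r,\dots,i_1-1)$. For three sets of the same cardinality, let $c(I,J,K)$ be the Littlewood-Richardson coefficient $c^{\pi(I)}_{\pi(J)\pi(K)}$. We denote by $\mathfrak R_N$ the collection of triples of subsets of $[N]=\{1,\dots,N\}$ with $c(I,J,K)=1$, the triple of empty sets included. Using Schubert calculus, Bercovici and Li \cite[Theorem 4.1]{BL} proved that
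\begin{equation}\label{H}\tag{H}
\prod_{i\in I}\theta_i\ \Big|\ \prod_{j\in J}\theta'_j\prod_{k\in K}\theta''_k,\qquad (I,J,K)\in\mathfrak R_N,\quad N=1,2,\dots.
\end{equation}
For the transfinite indices one has \cite[Sections 5 and 6]{BL}
\begin{equation}\label{T}\tag{T}
\theta'_n|\theta_n,\qquad\theta''_n|\theta_n,\qquad\theta_n|\theta'_n\theta''_n,\qquad\aleph_0\le n<\aleph.
\end{equation}
These conditions do not characterize the triples \eqref{models}. In finite multiplicity, what is missing is the determinant identity $\prod_n\theta_n=\prod_n\theta'_n\theta''_n$. In infinite multiplicity no replacement for this identity was known, and the inverse problem was left open in \cite[Section 6]{BL}.

We show that the missing conditions are the reverse relations
\begin{equation}\label{R}\tag{R}
\prod_{j\in[n]\setminus J}\theta'_j\prod_{k\in[n]\setminus K}\theta''_k\ \Big|\prod_{i\in[2n]\setminus I}\theta_i,\qquad(I,J,K)\in\mathfrak R_{2n},\quad n=1,2,\dots.
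\end{equation}
For instance, $\theta=\theta'=\theta''=(z^2,z,z,\dots)$ satisfies \eqref{H} but violates the relation $\theta'_1\theta''_1|\theta_1\theta_2$ in \eqref{R}. Our main result (Theorems \ref{main} and \ref{general}) is that \emph{three Jordan operators occur in \eqref{models} if and only if they satisfy \eqref{H}, \eqref{R}, and \eqref{T}. In that case every operator $T$ with the first model has an invariant subspace which produces the other two.} The second assertion goes beyond the question in \cite{BL}, where $T$ may be chosen freely. It is not a formal consequence of the first, because in infinite multiplicity a quasiaffinity can change the model of a compression \cite{Cl}.

The proof of \eqref{H} in \cite{BL} yields an invariant subspace which accounts for the relation, and which splits $T,T',T''$ when the relation is an equality. We also settle the role of the hypothesis $c(I,J,K)=1$ in this statement (Theorem \ref{larger}). It cannot be weakened to $c(I,J,K)>0$, even for nilpotent matrices. For an arbitrary coefficient $c\ge1$, the statement holds for the sum of $c$ copies of $T$.

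The inverse problem was solved by Klein \cite{Kl} for modules of finite length over a discrete valuation ring, and by Li and M\"uller \cite{LM} for operators of finite multiplicity. Versions of the Littlewood-Richardson rule are known to hold when $\bigwedge_{n<\aleph_0}\theta_n=1$ \cite{BLS1,BLS2,LM}. The invariant subspaces of $S(\theta)\oplus S(\theta)\oplus\cdots$ were classified by Bercovici and Smotzer \cite{BS}. The relations \eqref{R} are a multiplicative variant of the extended reverse Horn inequalities, found by Bercovici, Li, and Timotin \cite{BLT} for sums of compact positive operators, and we use their interpolation theorem. The realization of a finite tableau by a product of bidiagonal matrices is due to Appleby \cite{Ap}; see also \cite{AW} and the earlier construction in \cite{AS}. The main new difficulty is that part of the content of a tableau can escape to infinity when the number of rows grows. We bound this loss and then restore it, using blocks of $T$ which do not appear in its Jordan model.

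Section \ref{prelim} collects the facts we need. In Section \ref{systems} we prove \eqref{R} and convert \eqref{H} and \eqref{R} into an infinite tableau of inner functions. Section \ref{triangular} associates to this tableau an invariant subspace of a Jordan operator. The inverse problem is solved in Section \ref{inverse} for separable spaces, and in Section \ref{nonsep} in general. Coefficients greater than one are the subject of Section \ref{comments}.

\section{Preliminaries}\label{prelim}

Scalar inner functions are normalized so that their first nonzero Taylor coefficient is positive. The symbols $\wedge$ and $\vee$, applied to functions, denote the greatest common inner divisor and the least common inner multiple.

A \emph{module} is a Hilbert space with a completely nonunitary contraction $T$, on which $H^\infty$ acts by $uh=u(T)h$. Submodules are closed invariant subspaces, and quotients are identified with compressions. A \emph{map} is a bounded intertwining operator, and a \emph{quasiaffinity} is an injective map with dense range. We write $\sim$ for quasisimilarity and $\mu(\cH)$ for the cyclic multiplicity. Set $\bH=H^2\otimes\ell^2$ and $\bH_n=H^2\otimes\mathbb C^n\subset\bH$, with standard generators $e_1,e_2,\dots$. The class of $f$ in a quotient is denoted $[f]$. The module of $S(\theta)$ is $\cH(\theta)=H^2/\theta H^2$, and similarly $\cH(\Theta)=\bH_n/\Theta\bH_n$ for an inner $n\times n$ matrix $\Theta$.

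Each module $\cH$ of class $C_0$ is quasisimilar to a unique sum $\bigoplus_{1\le n<\aleph}\cH(\theta_n^{\cH})$ in which $\theta_n^{\cH}|\theta_m^{\cH}$ for $\operatorname{card}(m)\le\operatorname{card}(n)$. If $\cH$ is separable, only finite indices are needed. The following facts can be found in \cite[Chapters II, III, VI, VII]{B}.

\begin{thm}\label{facts}
Let $\cH$ and $\cK$ be modules of class $C_0$.
\begin{enumerate}
\item If there is an injective map $\cK\to\cH$, or a map $\cH\to\cK$ with dense range, then $\theta_n^{\cK}|\theta_n^{\cH}$ for all $n$. In particular, a quasiaffinity in one direction implies $\cH\sim\cK$.
\item For finite $n\ge0$ and inner $\varphi$, we have $\theta_{n+1}^{\cH}|\varphi$ if and only if $\mu(\overline{\varphi\cH})\le n$.
\item Suppose that $\mu(\cH)<\infty$, and set $\det\cH=\prod_n\theta_n^{\cH}$. Then $\det\cH=\det\cM\cdot\det(\cH/\cM)$ for every submodule $\cM$, and $\det\cH(\Theta)$ is a constant multiple of $\det\Theta$. A quasiaffinity $X:\cK\to\cH$ induces a lattice isomorphism $\cM\mapsto\overline{X\cM}$ which preserves the models of submodules and quotients.
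\item If $u\in H^\infty$ and $u\wedge\theta_1^{\cH}=1$, then $u$ acts as a quasiaffinity on every submodule of $\cH$. Every map $\cH(\theta)\to\cH(\theta)$ is multiplication by a function in $H^\infty$.
\item The maximal vectors, which generate submodules with minimal function $\theta_1^{\cH}$, are dense in $\cH$. The model of the adjoint operator is given by the functions $\overline{\theta_n^{\cH}(\bar z)}$.
\item If $(w_k)$ is a bounded sequence in $H^\infty$ and $\theta$ is inner, there is $(a_k)\in\ell^1$ such that $\theta\wedge\sum_ka_kw_k=\theta\wedge\bigwedge_kw_k$.
\end{enumerate}
\end{thm}

We record three consequences. The third is the reduction used in the proof of \cite[Theorem 4.1]{BL}.

\begin{lem}\label{absorb}
Let $\cH,\cK$ be separable modules of class $C_0$, and set $\psi=\bigwedge_{n<\aleph_0}\theta_n^{\cH}$.
\begin{enumerate}
\item If $\psi\cK=0$, then $\cH\oplus\cK\sim\cH$.
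\item If $\cH\sim\cK\oplus\cH(\psi)$, then $\cK\sim\cH$.
\end{enumerate}
\end{lem}
\begin{proof}
In case (1), the closure of $\theta^{\cH}_{n+1}(\cH\oplus\cK)$ has multiplicity at most $n$, so Theorem \ref{facts}(1,2) applies. In case (2), the closure of $\theta_n^{\cK}(\cK\oplus\cH(\psi))$ has multiplicity at most $n$. Hence $\psi|\theta_{n+1}^{\cH}|\theta_n^{\cK}$ for all finite $n$, and (1) gives $\cK\oplus\cH(\psi)\sim\cK$.
\end{proof}

\begin{lem}\label{union}
If a module $\cN$ of class $C_0$ is the closure of the union of submodules $\cN_1\subset\cN_2\subset\cdots$, then $\theta_j^{\cN}=\bigvee_k\theta_j^{\cN_k}$ for every finite $j$.
\end{lem}
\begin{proof}
The right side $\tau$ divides $\theta_j^{\cN}$. If the two differ, then $\mu(\overline{\tau\cN})\ge j$, so there is a map $\overline{\tau\cN}\to\bH_j/\varphi\bH_j$ with dense range for some nonconstant inner $\varphi$. The closure of the image of $\tau\cN_k$ has the form $\Theta_k\bH_j/\varphi\bH_j$, with $\Theta_k$ an inner $j\times j$ matrix. It has multiplicity less than $j$, so its determinant divides $\varphi^{j-1}$. Therefore $\varphi|\det\Theta_k$.

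The spaces $\Theta_k\bH_j$ increase and have dense union. Thus there are matrices $F_k$ over $H^2$ such that $\Theta_kF_k$ tends to the identity matrix, entrywise in $H^2$. The functions $\det(\Theta_kF_k)$ then tend to $1$ in $H^{2/j}$. This is impossible, since they lie in the closed subspace $\varphi H^{2/j}$.
\end{proof}

\begin{lem}\label{finite}
Let $\cH'\subset\cH$ be modules of class $C_0$, and let $n$ be finite. There is a submodule $\cH_0\subset\cH$ of finite multiplicity such that the models of $\cH_0$, $\cH_0\cap\cH'$, $\cH_0/(\cH_0\cap\cH')$ have the same first $n$ functions as those of $\cH$, $\cH'$, $\cH/\cH'$, respectively.
\end{lem}
\begin{proof}
In each of $\cH,\cH',\cH/\cH'$, choose $n$ vectors generating a submodule whose model consists of the first $n$ blocks. Lift the last group to $\cH$, and let $\cH_0$ be generated by all $3n$ vectors. Theorem \ref{facts}(1) gives divisibility in both directions.
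\end{proof}

Divisibility relations can be read as numerical inequalities. Fix an inner function $m$. Let $\Omega$ be the disjoint union of the zero set of $m$ in $\mathbb D$, with counting measure, and of the circle $\mathbb T$, with the singular measure of $m$. The \emph{exponent} of an inner divisor $\varphi$ of a power of $m$ is the function on $\Omega$ given on $\mathbb D$ by the order of vanishing of $\varphi$, and on $\mathbb T$ by the density of the singular measure of $\varphi$. Products correspond to sums, and divisibility to inequality almost everywhere. Any measurable function which lies between $0$ and the exponent of $m$, and has integer values on $\Omega\cap\mathbb D$, is the exponent of a divisor of $m$.

A triple $(\lambda,\lambda',\lambda'')$ of nonincreasing vectors in $\mathbb R^N$ is called \emph{additive} if it lists the eigenvalues of $A+B,A,B$ for some Hermitian matrices $A,B$. The \emph{Horn inequalities} and the \emph{reverse inequalities} are, respectively,
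\[
\sum_{i\in I}\lambda_i\le\sum_{j\in J}\lambda'_j+\sum_{k\in K}\lambda''_k,\qquad
\sum_{i\notin I}\lambda_i\ge\sum_{j\notin J}\lambda'_j+\sum_{k\notin K}\lambda''_k,
\]
for $(I,J,K)\in\mathfrak R_N$. Inequalities between vectors are meant entrywise.

\begin{thm}\label{horn}
\begin{enumerate}
\item A triple is additive if and only if it satisfies the Horn inequalities and $\sum\lambda_i=\sum\lambda'_i+\sum\lambda''_i$. It then satisfies the reverse inequalities. A triple of partitions is additive if and only if $c^\lambda_{\lambda'\lambda''}>0$.
\item Suppose that $(\lambda,\lambda',\lambda'')$ satisfies the Horn inequalities, that $(\lambda,\nu',\nu'')$ satisfies the reverse inequalities, and that $\nu'\le\lambda'$, $\nu''\le\lambda''$. Then there is an additive triple $(\lambda,\eta',\eta'')$ with $\nu'\le\eta'\le\lambda'$ and $\nu''\le\eta''\le\lambda''$. It can be chosen integral if the data are integral.
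\end{enumerate}
\end{thm}

Part (1) is due to Klyachko, Knutson and Tao, and Belkale; see \cite{F1}. Part (2) is a case of \cite[Proposition 3.2]{BLT}. The hypotheses there involve all triples with $c(I,J,K)>0$, but they follow from ours by \cite[Theorem 1]{F2}. For the reverse inequalities, one applies that theorem to the negatives of the vectors. The substitution $I\mapsto\{N+1-i:i\in[N]\setminus I\}$ transposes $\pi(I)$, and so preserves the coefficients.

\section{Littlewood-Richardson systems}\label{systems}

All indices in this section and the next two are finite. We begin with the necessity of the new relations.

\begin{prop}\label{necessary}
The models \eqref{models} of $T,T',T''$ satisfy \eqref{R}.
\end{prop}
\begin{proof}
Fix $n$. By Lemma \ref{finite}, applied with $2n$, we may assume that $\mu(\cH)\le N$ for some finite $N\ge2n$. Take $m=\theta_1$. By \eqref{H} and the determinant identity, at almost every point of $\Omega$ the exponents $\lambda,\lambda',\lambda''\in\mathbb R^N$ of the three models are the eigenvalues of $A+B,A,B$ for some matrices $A,B\ge0$.

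Form $A_0\le A$ and $B_0\le B$ by keeping the $n$ largest eigenvalues and replacing the others by zero. Restrict $A_0$ and $B_0$ to a space of dimension $2n$ which contains both ranges. This gives an additive triple in $\mathbb R^{2n}$ of the form
\[
\nu,\qquad(\lambda'_1,\dots,\lambda'_n,0,\dots,0),\qquad(\lambda''_1,\dots,\lambda''_n,0,\dots,0),
\]
and $\nu_i\le\lambda_i$ because $A_0+B_0\le A+B$. Its reverse inequalities imply \eqref{R}.
\end{proof}

Consider now three sequences $\theta,\theta',\theta''$ of inner functions which are \emph{decreasing}, that is, each term divides the preceding one. Given inner functions $(\alpha_{ij})_{i,j\ge1}$ with $\alpha_{ij}=1$ for $j>i$, set
\[
\rho_{i0}=\theta''_i,\qquad\rho_{ij}=\theta''_i\alpha_{i1}\cdots\alpha_{ij},\qquad\sigma_{ij}=\alpha_{1j}\cdots\alpha_{ij}.
\]
We call $(\alpha_{ij})$ a \emph{Littlewood-Richardson system} for $(\theta,\theta',\theta'')$ if, for all $i,j\ge1$,
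\begin{enumerate}
\item[(L1)] $\rho_{ii}=\theta_i$;
\item[(L2)] $\rho_{i+1,j}\,|\,\rho_{i,j-1}$;
\item[(L3)] $\sigma_{i+1,j+1}\,|\,\sigma_{ij}$;
\item[(L4)] $\sigma_{ij}\,|\,\theta'_j\,|\,\sigma_{ij}\theta''_{i+1-j}$ when $i\ge j$.
\end{enumerate}
The first three conditions are those of the classical rule. The last one replaces the requirement $\prod_i\alpha_{ij}=\theta'_j$, which does not survive passage to a limit.

\begin{prop}\label{exists}
If $(\theta,\theta',\theta'')$ satisfies \eqref{H} and \eqref{R}, then it has a Littlewood-Richardson system.
\end{prop}
\begin{proof}
For nonincreasing sequences $\lambda,\lambda',\lambda''$ of nonnegative numbers, define a \emph{numerical system} to be an array $a_{ij}\ge0$, zero for $j>i$, which satisfies (L1)--(L4) with products replaced by sums and divisibility by $\le$. Write $\ell_{ij}$ and $s_{ij}$ for the analogues of $\rho_{ij}$ and $\sigma_{ij}$.

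Suppose first that $(\lambda,\lambda',\lambda'')$ is an additive triple of partitions, extended by zeros. Choose a Littlewood-Richardson tableau of shape $\lambda/\lambda''$ and content $\lambda'$, and let $a_{ij}$ be the number of entries $j$ in row $i$. Then (L1), (L2), (L3) express the shape, the strictness of the columns, and the lattice word property. Moreover, for $i\ge j$, (L2) gives
\[
0\le\lambda'_j-s_{ij}=\sum_{k>i}(\ell_{kj}-\ell_{k,j-1})\le\sum_{k>i}(\ell_{kj}-\ell_{k+1,j})=\ell_{i+1,j}\le\lambda''_{i+1-j},
\]
which is (L4). The nonnegative additive triples of a given length form a rational polyhedral cone, so each is a nonnegative combination of integral ones. The conditions on a numerical system are linear and homogeneous. Hence every nonnegative additive triple has a numerical system.

Next take $m=\theta_1\theta'_1\theta''_1$. Let $\lambda,\lambda',\lambda''$ be the exponents of the given sequences at a point of $\Omega$ where they are nonincreasing and satisfy all the inequalities corresponding to \eqref{H} and \eqref{R}. Almost every point has this property. For each $n$, apply Theorem \ref{horn}(2) to the first $2n$ terms, with
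\[
\nu'=(\lambda'_1,\dots,\lambda'_n,0,\dots,0),\qquad\nu''=(\lambda''_1,\dots,\lambda''_n,0,\dots,0).
\]
We obtain a nonnegative additive triple which agrees with $(\lambda,\lambda',\lambda'')$ in the first $n$ places. It has a numerical system $a^{(n)}$ with entries in $[0,\lambda_1]$, and some subsequence of $(a^{(n)})$ converges entrywise. Each of the conditions (L1)--(L4) is closed and involves finitely many numbers, so the limit is a numerical system for $(\lambda,\lambda',\lambda'')$. At points of $\Omega\cap\mathbb D$ all the choices can be made integral.

On $\mathbb T$ we must choose the system measurably. There all exponents lie in $[0,1]$. The quadruples $(\lambda,\lambda',\lambda'',a)$ with entries in $[0,1]$, such that $a$ is a numerical system for $(\lambda,\lambda',\lambda'')$, form a compact metrizable space. A continuous surjection between compact metric spaces has a Borel right inverse \cite[Theorem I.4.2]{P}. Thus $a$ can be chosen as a Borel function of $(\lambda,\lambda',\lambda'')$. Since $0\le a_{ij}\le\lambda_i$, the resulting functions $a_{ij}$ on $\Omega$ are the exponents of inner functions $\alpha_{ij}$, and these satisfy (L1)--(L4).
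\end{proof}

\section{Invariant subspaces related to triangular matrices}\label{triangular}

Fix a Littlewood-Richardson system for $(\theta,\theta',\theta'')$, and set
\begin{equation}\label{notation}
\cJ=\bigoplus_i\cH(\theta_i),\quad\cJ''=\bigoplus_i\cH(\theta''_i),\quad\tau_j=\bigvee_i\sigma_{ij},\quad\kappa=\bigwedge_i\theta''_i.
\end{equation}
Condition (L4) shows that $\tau_j$ exists and that
\begin{equation}\label{defect}
\theta'_j=\tau_j\delta_j\quad\text{for some inner divisor }\delta_j\text{ of }\kappa.
\end{equation}
The functions $\delta_j$ measure the content lost at infinity. In this section we realize the triple $(\theta,\tau,\theta'')$.

For $1\le j\le n$, let $V_j$ be the upper bidiagonal $n\times n$ matrix defined by
\[
V_je_q=\alpha_{qj}e_q\quad(q\le j),\qquad V_je_q=\alpha_{qj}e_q-e_{q-1}\quad(q>j).
\]
Set $W_j=V_jV_{j+1}\cdots V_n$, and let $W_{n+1}$ be the identity. These matrices are invertible over $L^\infty$, so they have closed ranges in $\bH_n$. The following lemma is an $H^\infty$ version of Appleby's theorem \cite{Ap,AW}.

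\begin{lem}\label{smith}
The module $\bH_n/W_1\bH_n$ is similar to $\bigoplus_{j=1}^n\cH(\sigma_{nj})$.
\end{lem}
\begin{proof}
Put $w_{qj}=\sigma_{qj}W_j^{-1}e_q$. For $q\le j$ we have $w_{qj}=e_q$. For $q>j$, the identity $W_j^{-1}V_j=W_{j+1}^{-1}$ gives
\[
w_{qj}=w_{q-1,j}+\frac{\sigma_{q-1,j}}{\sigma_{q,j+1}}\,w_{q,j+1}.
\]
By (L3) and induction on $q-j$, all the $w_{qj}$ have entries in $H^\infty$. Since $\sigma_{qj}|\sigma_{nj}$, the function $\sigma_{nj}$ annihilates $\bH_n/W_j\bH_n$.

Multiplication by $V_j$ yields an exact sequence
\[
0\to\bH_n/W_{j+1}\bH_n\to\bH_n/W_j\bH_n\to\bH_n/V_j\bH_n\to0.
\]
The form of the columns of $V_j$ shows that $f\mapsto[fe_n]$ maps $H^2$ onto the last module. Its kernel is $\sigma_{nj}H^2$, because the nonzero entries of $V_j^{-1}e_n$ are $1/(\alpha_{qj}\cdots\alpha_{nj})$, $j\le q\le n$. So the last module is similar to $\cH(\sigma_{nj})$. By the first paragraph, the same formula defines a map from $\cH(\sigma_{nj})$ to the middle module, and this map splits the sequence. The lemma follows by descending induction on $j$.
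\end{proof}

\begin{prop}\label{kernel}
There is a surjective map $X:\cJ\to\cJ''$ whose kernel $\cN$ has Jordan model $\bigoplus_j\cH(\tau_j)$. The vectors in $\cN$ of the form $\kappa\xi$, with $\xi\in\cJ$ finitely supported, are dense in $\cN$.
\end{prop}
\begin{proof}
For fixed $n$, let $D_j=\diag(\rho_{1j},\dots,\rho_{nj})$. The bidiagonal matrix $D_{j-1}V_jD_j^{-1}$ has diagonal entries $1$. Its other nonzero entries are of the form $-\rho_{i,j-1}/\rho_{i+1,j}$, and they belong to $H^\infty$ by (L2). Thus the product $U_n=D_0W_1D_n^{-1}$ of these matrices is upper triangular over $H^\infty$, with diagonal entries $1$. Here $D_0=\diag(\theta''_i)_{i\le n}$ and, by (L1), $D_n=\diag(\theta_i)_{i\le n}$.

When $n$ is replaced by $n+1$, the factors keep their upper left $n\times n$ corners, and the corner of the new factor is the identity. Hence the $U_n$ are the corners of one infinite upper triangular matrix $[u_{ik}]$. Choose positive numbers $d_1,d_2,\dots$ successively so that $\sum_{i<k}\|u_{ik}\|_\infty d_k/d_i<1$, the sum being over all pairs $i<k$. Then $U=[u_{ik}d_k/d_i]$ is a bounded invertible map on $\bH$, and $U\bH_n=\bH_n$ for all $n$.

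Set $D=\diag(\theta_i)_{i\ge1}$ and $D''=\diag(\theta''_i)_{i\ge1}$. On $\bH_n$ we have $UD=D''\widetilde W_1$, where $\widetilde W_1$ is the conjugate of $W_1$ by a constant diagonal matrix. Therefore $UD\bH\subset D''\bH$, and $U$ induces a surjective map $X:\cJ\to\cJ''$ with kernel $\cN=U^{-1}D''\bH/D\bH$. This kernel is the closure of the increasing union of the submodules
\[
\cN_n=U^{-1}D''\bH_n/D\bH_n.
\]
Since $U^{-1}D''\bH_n\subset\kappa\bH_n$, the density assertion follows. The map $U^{-1}D''$ induces a similarity from $\bH_n/\widetilde W_1\bH_n$ onto $\cN_n$. We have $\sigma_{n,j+1}|\sigma_{nj}$ by (L3), so Lemma \ref{smith} gives $\theta_j^{\cN_n}=\sigma_{nj}$. By Lemma \ref{union}, $\theta_j^{\cN}=\tau_j$.
\end{proof}

\section{The inverse problem}\label{inverse}

To restore the factors $\delta_j$, we need coordinates on $\cH$ in which infinitely many additional blocks are visible. The construction is a variant of the splitting procedure which produces the Jordan model in \cite[Chapter III]{B}.

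Let $\cH$ be a separable module with Jordan model $\cJ=\bigoplus_i\cH(\theta_i)$, and set
\[
\psi=\bigwedge_i\theta_i,\qquad\cG=\bH/\psi\bH.
\]
Call $u\in H^\infty$ \emph{regular} if $u\wedge\theta_1=1$. Products of regular functions are regular.

\begin{prop}\label{coordinates}
There is an injective map $Z:\cH\to\cJ\oplus\cG$ such that, for every finitely supported $x\in\cJ\oplus\cG$, we have $ux\in Z\cH$ for some regular $u$.
\end{prop}
\begin{proof}
Let $\cK\subset\cH$ be a submodule and let $\varphi|\theta_1$. Call a map $F:\cK\to\cH(\varphi)$ a \emph{quasiretraction} if $FY=u$ for some map $Y:\cH(\varphi)\to\cK$ and some regular $u$. In this case $Q=u-YF$ maps $\cK$ into $\ker F$, it equals $u$ on $\ker F$, and $QY=0$. The map $(h,k)\mapsto Yh+k$ from $\cH(\varphi)\oplus\ker F$ to $\cK$ is injective and its range contains $u\cK$. Thus
\begin{equation}\label{split}
\cK\sim\cH(\varphi)\oplus\ker F.
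\end{equation}
We use the following criterion: $F$ is a quasiretraction if there are maps $Y_k$ with $FY_k=w_k\in H^\infty$ and $\varphi\wedge\bigwedge_kw_k=1$. Indeed, we may assume that $\|Y_k\|,\|w_k\|_\infty\le1$. Theorem \ref{facts}(6) provides a regular function $u=a_0\varphi+\sum_ka_kw_k$ with $(a_k)\in\ell^1$, and we take $Y=\sum_ka_kY_k$.

\emph{Step 1. Given $x\in\cH$ and $\epsilon>0$, there is a quasiretraction $F:\cK\to\cH(\theta_1^{\cK})$ with $\|P_{\ker F}x\|<\epsilon$. The model of $\ker F$ is that of $\cK$ with the first block removed.}

Choose a maximal vector $g$ for $(T|\cK)^*$ such that $\|g-P_{\cK}x\|<\epsilon$. Let $\cK'$ be the orthogonal complement in $\cK$ of the cyclic space of $g$ for this adjoint. By Theorem \ref{facts}(5), $\cK/\cK'\sim\cH(\varphi)$ with $\varphi=\theta_1^{\cK}$. So there is a map $F:\cK\to\cH(\varphi)$ with dense range and kernel $\cK'$, and $\|P_{\cK'}x\|<\epsilon$. Each block in the model of $\cK$ is a quotient of $\cH(\varphi)$, so there are maps $Y_k:\cH(\varphi)\to\cK$ whose ranges span a dense subspace. Write $FY_k=w_k$. The spaces $w_k\cH(\varphi)$ span a dense subspace of $\cH(\varphi)$, and hence the criterion applies. The assertion about $\ker F$ follows from \eqref{split} and the uniqueness of the Jordan model.

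\emph{Step 2. Let $F_n:\cK_{n-1}\to\cH(\varphi_n)$, $n\ge1$, be quasiretractions with $\cK_n=\ker F_n$. There are maps $Z_n:\cK_0\to\cH(\varphi_n)$ and $Y_n:\cH(\varphi_n)\to\cK_0$, and regular functions $v_n$, such that}
\begin{equation}\label{biorth}
Z_nY_n=v_n,\qquad Z_nY_k=0\quad(k\ne n),\qquad\bigcap_{k\le n}\ker Z_k=\cK_n.
\end{equation}

Let $Y_n,u_n,Q_n$ be associated with $F_n$ as above. Set $Z_n=F_nQ_{n-1}\cdots Q_1$ and $v_n=u_1\cdots u_n$, with $v_0=1$. On $\cK_{n-1}$ we have $Q_{n-1}\cdots Q_1=v_{n-1}$, so $Z_n=v_{n-1}F_n$ there. This proves the first identity, the second for $k>n$, and, by induction, the third. For $k<n$, use $Q_k\cdots Q_1Y_k=v_{k-1}Q_kY_k=0$.

\emph{Step 3. If $\bigwedge_n\theta_n^{\cK}=\psi$, there is a quasiretraction $F:\cK\to\cH(\psi)$, and $\ker F\sim\cK$.}

Repeated use of Step 1, followed by Step 2, yields \eqref{biorth} with $\cK_0=\cK$ and $\varphi_n=\theta_n^{\cK}$. Let $p_n:\cH(\varphi_n)\to\cH(\psi)$ be the quotient map, and let $\iota_n:\cH(\psi)\to\cH(\varphi_n)$ be multiplication by $\varphi_n/\psi$. Define $F=\sum_nb_np_nZ_n$, where $b_n>0$ and $\sum_nb_n\|Z_n\|<\infty$. Then
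\[
FY_n\iota_n=b_nv_n\varphi_n/\psi.
\]
Since the $v_n$ are regular, an inner divisor of $\psi$ which divides all these functions divides $\bigwedge_n(\varphi_n/\psi)=1$. So $F$ is a quasiretraction, and $\ker F\sim\cK$ by \eqref{split} and Lemma \ref{absorb}(2).

\emph{Step 4.} Choose a sequence $(x_n)$ in which every element of a countable dense subset of $\cH$ appears infinitely often. Starting with $\cK_0=\cH$, apply Steps 1 and 3 alternately. We obtain quasiretractions as in Step 2 with
\[
\varphi_{2n-1}=\theta_n,\qquad\varphi_{2n}=\psi,\qquad\|P_{\cK_{2n-1}}x_n\|<1/n.
\]
The last condition gives $\bigcap_n\cK_n=\{0\}$. By \eqref{biorth}, the map $Zh=(b_nZ_nh)_n$ has the required properties when $b_n>0$ and $\sum_nb_n\|Z_n\|<\infty$.
\end{proof}

We can now prove the main result for separable spaces.

\begin{thm}\label{main}
Let $T$ be an operator of class $C_0$ on a separable space $\cH$, with Jordan model $\bigoplus_{n=1}^\infty S(\theta_n)$. For decreasing sequences $\theta',\theta''$ of inner functions, the following are equivalent.
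\begin{enumerate}
\item $T$ has an invariant subspace for which $T'\sim\bigoplus_{n=1}^\infty S(\theta'_n)$ and $T''\sim\bigoplus_{n=1}^\infty S(\theta''_n)$.
\item The relations \eqref{H} and \eqref{R} hold.
\item The triple $(\theta,\theta',\theta'')$ has a Littlewood-Richardson system.
\end{enumerate}
\end{thm}
\begin{proof}
The implication (1)$\Rightarrow$(2) is \cite[Theorem 4.1]{BL} together with Proposition \ref{necessary}, and (2)$\Rightarrow$(3) is Proposition \ref{exists}. Assume (3). We use the notation \eqref{notation} and \eqref{defect}, the map $X$ and its kernel $\cN$ from Proposition \ref{kernel}, and the map $Z$ from Proposition \ref{coordinates}.

By (L1), $\kappa|\psi$. Set
\[
\gamma=\psi/\kappa,\qquad\varepsilon_j=\kappa/\delta_j,\qquad\Delta=\diag(\delta_j),\qquad E=\diag(\varepsilon_j),
\]
so that $E\Delta=\kappa$ on $\bH$. The relations \eqref{H} for singletons, applied to $\cN\subset\cJ$, state that $\theta_{i+j-1}|\tau_j\theta''_i$. Taking the greatest common divisor over $i$ gives $\psi|\tau_j\kappa$, that is,
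\begin{equation}\label{gamma}
\gamma|\tau_j,\qquad j\ge1.
\end{equation}

Let $\cL$ be the set of $x\in\cJ\oplus\cG$ such that $ux\in Z\cH$ for some regular $u$. It is a linear manifold, invariant under $H^\infty$, which contains $Z\cH$ and all finitely supported vectors. By Theorem \ref{facts}(4), $x$ belongs to the submodule generated by $ux$ when $u$ is regular. Therefore
\begin{equation}\label{transfer}
\cP\cap\cL\subset\overline{Z(Z^{-1}\cP)}\quad\text{for every submodule }\cP\subset\cJ\oplus\cG.
\end{equation}
In particular, $Z$ has dense range.

We first choose generators for $\cN$. Let $\cP=\{\xi\in\cJ:\kappa\xi\in\cN\}$, viewed in $\cJ\oplus\{0\}$. By Proposition \ref{kernel} and \eqref{transfer}, the map $\kappa Z:Z^{-1}\cP\to\cN$ has dense range. The quotient of $Z^{-1}\cP$ by the kernel of this map is thus quasisimilar to $\cN$, and so receives a quasiaffinity from $\bigoplus_j\cH(\tau_j)$. Composition gives a quasiaffinity
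\[
A:\bigoplus_j\cH(\tau_j)\to\cN,\qquad A[e_j]=\kappa\xi_j,\quad(\xi_j,0)\in Z\cH.
\]
Choose a representative $\tilde\xi_j\in\bH$ of $\xi_j$, and an outer function $g_j$ with $|g_j|=2^{-j}/(1+\|\tilde\xi_j\|_{\ell^2})$ on $\mathbb T$. Replacing $\tilde\xi_j$ by $g_j\tilde\xi_j$ and $A$ by $A\diag(g_j)$, we may assume that $\|\tilde\xi_j\|_\infty\le2^{-j}$. Then $\Xi f=[\sum_jf_j\tilde\xi_j]$ defines a bounded map $\Xi:\bH\to\cJ$, and
\begin{equation}\label{Xi}
\kappa\Xi f=A[f],\qquad f\in\bH.
\end{equation}

Define
\[
\widehat X:\cJ\oplus\cG\to\cJ''\oplus(\bH/E\bH),\qquad\widehat X(h,[f])=(X(h-\Xi f),[f]).
\]
This is well defined because $\varepsilon_j|\kappa|\psi$ and $\kappa X\Xi=0$. It is surjective, and its kernel is
\[
\widehat\cN=\{(y+\Xi Ek,[Ek]):y\in\cN,\ k\in\bH\}.
\]
We claim that the following map is a quasiaffinity:
\[
B:\Big(\bigoplus_j\cH(\theta'_j)\Big)\oplus(\bH/\gamma\bH)\to\widehat\cN,\qquad B([k],[l])=(\Xi Ek,[Ek+\kappa l]).
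\]

To see that $B$ is well defined, let $k=\Delta k'$ with $k'\in\diag(\tau_j)\bH$, and let $l\in\gamma\bH$. Then $\Xi Ek=A[k']=0$ by \eqref{Xi}, and $Ek+\kappa l=\kappa(k'+l)\in\psi\bH$ by \eqref{gamma}. The range of $B$ lies in $\widehat\cN$ because $\kappa X\Xi=0$. It is dense there, since it contains all the vectors $(\Xi Ek,[Ek])$ as well as
\[
B([\Delta f],[-f])=(A[f],0),\qquad f\in\bH.
\]
Finally, suppose that $B([k],[l])=0$. Then $Ek+\kappa l\in\psi\bH\subset\kappa\bH$, so $k=\Delta k'$ for some $k'\in\bH$. Now $A[k']=\Xi Ek=0$, whence $k'\in\diag(\tau_j)\bH$ and $[k]=0$. Since $k'+l\in\gamma\bH$, \eqref{gamma} gives $[l]=0$. The claim is proved.

Set $\cH'=Z^{-1}\widehat\cN=\ker(\widehat XZ)$. The module $\widehat\cN$ is generated by the vectors
\[
B([e_j],0)=\varepsilon_j(\xi_j,[e_j]),\qquad B(0,[e_j])=(0,[\kappa e_j]),
\]
all of which belong to $\cL$. By \eqref{transfer}, $Z$ restricts to a quasiaffinity $\cH'\to\widehat\cN$. Also, $\widehat XZ$ has dense range. Consequently
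\[
\cH'\sim\Big(\bigoplus_j\cH(\theta'_j)\Big)\oplus(\bH/\gamma\bH),\qquad\cH/\cH'\sim\cJ''\oplus(\bH/E\bH).
\]
The function $\gamma$ divides every $\theta'_j$, and each $\varepsilon_j$ divides every $\theta''_i$. By Lemma \ref{absorb}(1) the second summands can be omitted, and (1) follows.
\end{proof}

\section{The nonseparable case}\label{nonsep}

When $T$ may be chosen freely, the reduction to separable spaces is \cite[Proposition 6.1]{BL}. Theorem \ref{main} allows us to keep $T$ fixed.

\begin{thm}\label{general}
Consider three Jordan operators as in \eqref{models}, and let $T$ be any operator of class $C_0$ quasisimilar to the first. There is an invariant subspace for $T$ such that $T'$ and $T''$ are quasisimilar to the second and third, respectively, if and only if \eqref{H}, \eqref{R}, and \eqref{T} hold.
\end{thm}
\begin{proof}
Necessity follows from \cite[Theorems 4.1 and 5.1]{BL}, Theorem \ref{facts}(1), and Proposition \ref{necessary}.

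For sufficiency, we group the summands in \cite[Theorem III.6.10]{B} (see also \cite[Theorem 2.3]{BL}). This writes $T$ as an orthogonal sum of operators $T_\beta$ on separable spaces, indexed by $0$ and the infinite limit ordinals $\beta<\aleph$, such that
\[
T_0\sim\bigoplus_{1\le n<\aleph_0}S(\theta_n),\qquad T_\beta\sim S(\theta_\beta)\oplus S(\theta_\beta)\oplus\cdots\quad(\beta>0).
\]
Theorem \ref{main} applies to $T_0$ by \eqref{H} and \eqref{R}. For $\beta>0$, consider the constant sequences with values $\theta_\beta,\theta'_\beta,\theta''_\beta$. Set $\alpha_{ii}=\theta_\beta/\theta''_\beta$, which is inner by \eqref{T}, and $\alpha_{ij}=1$ for $i\ne j$. Then (L1)--(L3) hold with equality. Condition (L4) reads $(\theta_\beta/\theta''_\beta)\,|\,\theta'_\beta\,|\,\theta_\beta$, and it follows from \eqref{T}. Thus Theorem \ref{main} applies to each $T_\beta$ as well. The orthogonal sum of the resulting subspaces has the required properties, because $\theta'_{\beta+k}=\theta'_\beta$ and $\theta''_{\beta+k}=\theta''_\beta$ for infinite $\beta$ and finite $k$.
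\end{proof}

\section{Comments on larger Littlewood-Richardson coefficients}\label{comments}

Fix $\cH'\subset\cH$ with models \eqref{models}, and sets $I,J,K$ of cardinality $r$. For a submodule $\cM\subset\cH$, write $\cM'=\cM\cap\cH'$ and $\cM''=\overline{P_{\cH''}\cM}$. We call $\cM$ a \emph{Horn subspace} for $(I,J,K)$ if $\mu(\cM)\le r$ and
\begin{equation}\label{witness}
\theta_{i_x}|\theta_x^{\cM},\qquad\theta_x^{\cM'}|\theta'_{j_x},\qquad\theta_x^{\cM''}|\theta''_{k_x},\qquad x=1,\dots,r.
\end{equation}
It is \emph{split} if $\cM,\cM',\cM''$ have quasidirect complements in $\cH,\cH',\cH''$, respectively. Here a quasidirect complement of a submodule is another submodule such that the two have zero intersection and dense sum. The triple $(I,J,K)$ is \emph{saturated} if $\prod_I\theta_i=\prod_J\theta'_j\prod_K\theta''_k$. In that case the identity $\det\cM=\det\cM'\det\cM''$ forces equality throughout \eqref{witness}.

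In these terms, \cite[Theorem 4.1]{BL} states that a Horn subspace exists when $c(I,J,K)=1$, and that it can be chosen split if the triple is saturated. Write $\cH^{(c)}$ for the sum of $c$ copies of $\cH$, and set
\[
I^{(c)}=\{c(i-1)+s:i\in I,\ 1\le s\le c\}.
\]
Thus $I^{(c)}$ indexes the copies of the blocks $\theta_i$, $i\in I$, in the model of $\cH^{(c)}$.

\begin{thm}\label{larger}
\begin{enumerate}
\item If $c=c(I,J,K)\ge1$, then the pair $\cH'^{(c)}\subset\cH^{(c)}$ has a Horn subspace for $(I^{(c)},J^{(c)},K^{(c)})$. It can be chosen split if $(I,J,K)$ is saturated.
\item There are a nilpotent contraction on $\mathbb C^{48}$, an invariant subspace, and a saturated triple with $c(I,J,K)=2$, for which no split Horn subspace exists.
\end{enumerate}
\end{thm}

For (1) we recall the results of \cite[Section 3]{BL}. Let $\fD$ be the field of fractions of $H^\infty$. An ordered basis of $\fD^N$ determines a flag $\mathcal E$. The Schubert variety $\mathfrak S(\mathcal E,I)$ consists of the $r$-dimensional subspaces $\cQ\subset\fD^N$ with $\dim(\cQ\cap\mathcal E_{i_x})\ge x$ for all $x$. Set $\widetilde I=\{N+1-i:i\in I\}$. Given an inner $N\times N$ matrix $\Theta$, let $\varphi_1,\dots,\varphi_N$ be the functions in the model of $\cH(\Theta)$. Let $\cK_\Theta(\cQ)$ be the closure of the image of $\cQ\cap\bH_N$ in $\cH(\Theta)$. It has multiplicity at most $r$, and we denote its model functions by $\beta_1,\dots,\beta_r$. Bases of the following two kinds exist, and \cite[Propositions 3.4 and 3.7]{BL} give these conclusions.
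\begin{enumerate}
\item[(a)] Let $\mathcal E$ come from a basis which begins with generators, in $\bH_N\ominus\Theta\bH_N$, of the nonzero summands in a quasidirect decomposition of $\cH(\Theta)$ into cyclic modules with minimal functions $\varphi_1,\varphi_2,\dots$. If $\cQ\in\mathfrak S(\mathcal E,I)$, then $\varphi_{i_x}|\beta_x$ for all $x$.
\item[(b)] Let $\mathcal F$ come from the columns, in reverse order, of a matrix $Y$ such that $\Theta X=Y\diag(\varphi_i)$, where $X,Y$ are matrices over $H^\infty$ with nonzero determinants prime to $\varphi_1$. If $\cQ\in\mathfrak S(\mathcal F,\widetilde I)$, then $\beta_x|\varphi_{i_x}$ for all $x$.
\end{enumerate}
In either case, if $\beta_x=\varphi_{i_x}$ for all $x$, then $\cK_\Theta(\cQ)$ has a quasidirect complement with model $\bigoplus_{i\notin I}\cH(\varphi_i)$. Finally, let $\Theta=\Theta''\Theta'$ be an inner factorization, $\cH'=\Theta''\bH_N/\Theta\bH_N$, and $\cM=\cK_\Theta(\cQ)$. By \cite[Lemma 3.5]{BL},
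\begin{equation}\label{three}
\cM'=\Theta''\cK_{\Theta'}(\Theta''^{-1}\cQ),\qquad\cM''=\cK_{\Theta''}(\cQ).
\end{equation}

\begin{proof}[Proof of Theorem \ref{larger}(1)]
Suppose first that $\mu(\cH)<\infty$. By Theorem \ref{facts}(3), we may assume that the pair comes from a factorization $\Theta=\Theta''\Theta'$ as above, with $I,J,K\subset[N]$. Choose $\mathcal E$ as in (a) for $\Theta$, and $\mathcal F',\mathcal F''$ as in (b) for $\Theta',\Theta''$. The intersection product of
\[
\mathfrak S(\mathcal E,I),\qquad\mathfrak S(\Theta''\mathcal F',\widetilde J),\qquad\mathfrak S(\mathcal F'',\widetilde K)
\]
has dimension zero and degree $c$. The tangent bundle of the Grassmannian is generated by its sections, so this product is represented by an effective cycle supported on the intersection of the three varieties \cite[Section 12.2]{F3}. Hence there are finite extensions $L_1,\dots,L_t$ of $\fD$, with $\sum_s[L_s:\fD]=c$, and subspaces $\cQ_s\subset L_s^N$ which satisfy all three Schubert conditions.

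Identify $\bigoplus_sL_s$ with $\fD^c$, and view $\cQ=\bigoplus_s\cQ_s$ as a subspace of $\fD^N\otimes\fD^c$ of dimension $cr$. Tensor each of the three bases with the standard basis of $\mathbb C^c$, in lexicographic order. This gives bases of the kinds (a) and (b) for the $c$-fold sums of $\Theta,\Theta',\Theta''$. The flag $\mathcal E^{(c)}$ obtained in this way has $\mathcal E^{(c)}_{ci}=\mathcal E_i\otimes\fD^c$. Thus $\dim(\cQ\cap\mathcal E^{(c)}_{ci_x})\ge cx$, and so
\[
\dim(\cQ\cap\mathcal E^{(c)}_{ci_x-s})\ge cx-s,\qquad0\le s<c.
\]
In other words, $\cQ\in\mathfrak S(\mathcal E^{(c)},I^{(c)})$. The same argument applies to the other two flags, and the operations $J\mapsto\widetilde J$ and $J\mapsto J^{(c)}$ commute. Both assertions now follow from (a), (b), and \eqref{three}.

In general, choose $n$ with $I,J,K\subset[n]$, and take $\cH_0$ from Lemma \ref{finite}. The Horn subspace $\cM$ just constructed in $\cH_0^{(c)}$ is also one in $\cH^{(c)}$. In the saturated case we enlarge the complements, as in \cite{BL}. Inside the complement of $\cM$ in $\cH_0^{(c)}$, choose a submodule $\cL_0$ whose model consists of the blocks indexed by $[cn]\setminus I^{(c)}$. The model of $\cM\vee\cL_0$ consists of the first $cn$ blocks of $\cH^{(c)}$. Any such submodule has a quasidirect complement $\cL_1$ in $\cH^{(c)}$ \cite[Proposition 2.4]{BL}. The quasiaffinity $\cM\oplus\cL_0\to\cH^{(c)}/\cL_1$ induces a lattice isomorphism, so $\cL_0\vee\cL_1$ is a quasidirect complement of $\cM$. The same argument treats $\cM'$. It also treats $\cM''$, once Theorem \ref{facts}(3) is used to replace $\cH_0/(\cH_0\cap\cH')$ by $\overline{P_{\cH''}\cH_0}$.
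\end{proof}

The example for (2) comes from Birkhoff's one-parameter family of subgroups of a group of type $(6,4,2)$ \cite{Bi}. We replace the prime by $z^2$, and the parameter by a matrix which has no eigenvalue modulo $z^2$.

\begin{proof}[Proof of Theorem \ref{larger}(2)]
Let $R=\mathbb C[[z]]$, $p=z^2$, and $A=\left[\begin{smallmatrix}0&1\\z&0\end{smallmatrix}\right]$. Call a vector in $R^2$ \emph{primitive} if it is not divisible by $z$. Consider the Jordan module
\[
\cH=(R/p^6)^2\oplus(R/p^4)^2\oplus(R/p^2)^2,
\]
of dimension $48$, and let $\cH'$ be the range of
\[
\Phi(a,b)=(p^2a,\ pa+p^2b,\ a+pAb),\qquad a,b\in R^2.
\]
The kernel of $\Phi$ is $p^4R^2\oplus p^2R^2$, so $\cH'\cong(R/p^4)^2\oplus(R/p^2)^2$. The map
\[
\cH\to(R/p^4)^2\oplus(R/p^2)^2,\qquad(x,y,w)\mapsto((1-A)x+pAy-p^2w,\ y-pw),
\]
is onto and vanishes on $\cH'$. By counting dimensions, its kernel is $\cH'$. In powers of $p$, the three models are therefore
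\[
(6,6,4,4,2,2),\qquad(4,4,2,2,0,0),\qquad(4,4,2,2,0,0).
\]
The triple $I=\{2,4,6\}$, $J=K=\{1,3,5\}$ is saturated, and its coefficient is $c^{(3,2,1)}_{(2,1)(2,1)}=2$.

Suppose that $\cM$ is a split Horn subspace. Then $\cM\cong R/p^6\oplus R/p^4\oplus R/p^2$ is a direct summand of $\cH$, and $\cM'\cong R/p^4\oplus R/p^2$ is a direct summand of $\cH'$. The three generators of $\cM$ have the form
\[
\xi,\qquad\eta=(p^2\eta_1,\eta_2,\eta_3),\qquad\zeta=(p^4\zeta_1,p^2\zeta_2,\zeta_3).
\]
Since $\cM$ is a summand, $\zeta\notin z\cH$ and $p^2\eta\notin zp^2\cH$. Thus $\zeta_3$ and $\eta_2$ are primitive. Likewise, the two generators of $\cM'$ have the form $\Phi(a,b)$ and $\Phi(p^2a',b')$, with $a$ and $b'$ primitive. They are annihilated by $p^4$ and $p^2$, respectively, so
\[
\Phi(a,b)=s_1p^2\xi+s_2\eta+s_3\zeta,\qquad\Phi(p^2a',b')=t_1p^4\xi+t_2p^2\eta+t_3\zeta
\]
with coefficients in $R$.

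The second coordinate of the first equation gives $pa\equiv s_2\eta_2\pmod{p^2}$. Hence $p|s_2$ and $a\equiv(s_2/p)\eta_2\pmod p$. The third coordinate then gives $a\equiv s_3\zeta_3\pmod p$. Therefore $\eta_2$ and $\zeta_3$ generate the same submodule $L$ of $(R/p)^2$.

The third coordinate of the second equation gives $pAb'\equiv t_3\zeta_3\pmod{p^2}$. Hence $p|t_3$, and the class of $Ab'$ lies in $L$. The second coordinate then gives $b'\equiv t_2\eta_2\pmod p$, so $b'$ generates $L$. We conclude that $Ab'\equiv sb'\pmod{z^2}$ for some $s\in R$. Since $A^2=z$ and $b'$ is primitive, $s^2\equiv z\pmod{z^2}$. This is impossible.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ap} G. D. Appleby, A simple approach to matrix realizations for Littlewood-Richardson sequences. \emph{Linear Algebra Appl.} \textbf{291} (1999), 1--14.

\bibitem{AW} G. D. Appleby and T. Whitehead, Matrix pairs over valuation rings and $\mathbb R$-valued Littlewood-Richardson fillings. arXiv:0910.4441.

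\bibitem{AS} O. Azenhas and E. Marques de S\'a, Matrix realizations of Littlewood-Richardson sequences. \emph{Linear and Multilinear Algebra} \textbf{27} (1990), 229--242.

\bibitem{B} H. Bercovici, \emph{Operator theory and arithmetic in $H^\infty$}. American Mathematical Society, Providence, RI, 1988.

\bibitem{BL} H. Bercovici and W. S. Li, Intersection theory and the Horn inequalities for invariant subspaces. arXiv:1505.06969.

\bibitem{BLS1} H. Bercovici, W. S. Li, and T. Smotzer, A continuous version of the Littlewood-Richardson rule and its application to invariant subspaces. \emph{Adv. Math.} \textbf{134} (1998), 278--293.

\bibitem{BLS2} H. Bercovici, W. S. Li, and T. Smotzer, Continuous versions of the Littlewood-Richardson rule, selfadjoint operators, and invariant subspaces. \emph{J. Operator Theory} \textbf{54} (2005), 69--92.

\bibitem{BLT} H. Bercovici, W. S. Li, and D. Timotin, The Horn conjecture for sums of compact selfadjoint operators. \emph{Amer. J. Math.} \textbf{131} (2009), 1543--1567. Numbering as in arXiv:0709.1088.

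\bibitem{BS} H. Bercovici and T. Smotzer, Quasisimilarity of invariant subspaces for uniform Jordan operators of infinite multiplicity. \emph{J. Funct. Anal.} \textbf{140} (1996), 87--99.

\bibitem{Bi} G. Birkhoff, Subgroups of abelian groups. \emph{Proc. London Math. Soc. (2)} \textbf{38} (1935), 385--401.

\bibitem{Cl} R. Clou\^atre, Quasiaffine orbits of invariant subspaces for uniform Jordan operators. arXiv:1108.5480.

\bibitem{F1} W. Fulton, Eigenvalues, invariant factors, highest weights, and Schubert calculus. \emph{Bull. Amer. Math. Soc. (N.S.)} \textbf{37} (2000), 209--249.

\bibitem{F2} W. Fulton, Eigenvalues of majorized Hermitian matrices and Littlewood-Richardson coefficients. \emph{Linear Algebra Appl.} \textbf{319} (2000), 23--36.

\bibitem{F3} W. Fulton, \emph{Intersection theory}. Second edition. Springer, Berlin, 1998.

\bibitem{Kl} T. Klein, The multiplication of Schur-functions and extensions of $p$-modules. \emph{J. London Math. Soc.} \textbf{43} (1968), 280--284.

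\bibitem{LM} W. S. Li and V. M\"uller, Littlewood-Richardson sequences associated with $C_0$-operators. \emph{Acta Sci. Math. (Szeged)} \textbf{64} (1998), 609--625.

\bibitem{P} K. R. Parthasarathy, \emph{Probability measures on metric spaces}. Academic Press, New York, 1967.
\end{thebibliography}
\end{document}
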